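# Subexponential Determinization of Two-Way Automata Alternating Only at the Endmarkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geffert, Guillon, and Pighizzini proved that an $n$-state two-way automaton making nondeterministic choices only at the endmarkers has an equivalent two-way deterministic automaton (2DFA) with $O(n^{\log_2 n+6})$ states. For machines making both existential and universal choices there, their simulations depend on unproved collapses of complexity classes. We show that no such assumption is needed for a subexponential conversion: every such alternating machine has an equivalent 2DFA with $2^{O(n^{2/3}\log^2 n)}$ states.

This is one end of a general bound, expressed in terms of the number of universal (or existential) states. At the other end, we reduce the cost for nondeterministic machines to $n^{(1/2+o(1))\log_2 n}$, essentially the square root of the previous bound.

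**Keywords:** two-way automata, alternation, descriptional complexity, catalytic computation

## 1. Introduction

In 1978, Sakoda and Sipser [SS78] asked how many states a 2DFA needs to simulate an $n$-state two-way nondeterministic automaton. A recent preprint [OAI26] gives an exponential lower bound, over alphabets growing with $n$. It is therefore natural to ask which kinds of choice can still be removed at a subexponential cost.

For unary automata, $n^{\log n+O(1)}$ states suffice [GMP03]. (All logarithms are binary.) Geffert, Guillon, and Pighizzini [GGP11] obtained the bound $O(n^{\log n+6})$ for *outer-nondeterministic* automata (2ONFAs). These have arbitrary alphabets and head movements, but make choices only at the endmarkers. The connection between such simulations and nonuniform logarithmic space is studied in [KP15].

*Outer-alternating* automata (2OAFAs), which may also make universal choices at the endmarkers, were introduced in [GGP11] as well. There they are shown to have 2DFAs of polynomial size if $\mathrm L=\mathrm P$. Without assumptions, one can store the set of endmarker configurations known to lead to acceptance, using $2^{O(n)}$ states. We know of no better published bound.

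In this paper we extend the subexponential simulation to all 2OAFAs, and also improve it for 2ONFAs. We prove that an $n$-state 2OAFA with at most $u$ universal states, or with at most $u$ existential states, has an equivalent halting 2DFA with

$$n^{\frac12\log n+2\log\log n+O(1)}\cdot 2^{O\left(u^{2/3}\,\log^{5/3}(u+1)\,\log^{1/3}n\right)} \tag{1}$$

states. The constants do not depend on the alphabet. In particular:

- Every $n$-state 2OAFA can be simulated by a 2DFA with $2^{O(n^{2/3}\log^2 n)}$ states.
- Every $n$-state 2ONFA can be simulated by a 2DFA with $n^{(1/2+o(1))\log n}$ states.
- The latter bound remains valid when up to $(\log n)^{5/2-\varepsilon}$ states are universal, for any fixed $\varepsilon>0$.

The first factor in (1) comes from the recursion of Savitch [Sav70], also used in [GGP11], combined with the sampling of vertices on long paths known from graph algorithms [UY91, Zwi02].

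The second factor requires other tools, since the underlying graph problem is P-complete. We start from the procedure of Cook and Mertz [CM24], which lets all levels of a recursion share the same registers. Williams [Wil25] used it to simulate multitape time $t$ in space $O(\sqrt{t\log t})$, and Shalunov [Sha25] obtained the analogous bound for circuits.

Those results do not give a subexponential bound here. Our graph may have cycles and quadratically many edges, and the order in which its vertices can be evaluated emerges only during the evaluation. We describe each evaluation step by low-degree polynomials, using the method of Razborov [Raz87]. Recent steps are then handled in shared registers, and older ones by enumerating monomials. Randomness is removed as in [Adl78].

Section 2 fixes the definitions, and Section 3 associates a graph with each input. Section 4 treats nondeterministic machines. Section 5 develops the main tool, which Section 6 applies to alternating machines. Section 7 discusses what remains open.

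## 2. Preliminaries

A two-way alternating automaton $\mathcal A$ has a set of states $Q=Q_\exists\cup Q_\forall$ and works on a tape $\vdash w\dashv$. It starts at the left endmarker. Its head may move left, move right, or stay, but cannot leave the tape. Accepting states are halting.

The input is accepted if there is a finite computation tree, rooted at the initial configuration, whose leaves are all accepting. An inner existential node has one of its successors as a child, while an inner universal node has all of them.

The automaton is a *2OAFA* if it has at most one transition for each state and each symbol other than the endmarkers. It is a *2ONFA* if, in addition, $Q_\forall=\emptyset$. A state that never has two available transitions may be given either type.

We use the following known fact.

**Lemma 2.1** ([Sip80, GMP07]). *Each $k$-state 2DFA has an equivalent 2DFA with $O(k)$ states that halts on every input.*

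We also need two algebraic facts. First, a function $f$ from $\mathbb F_2^m$ to a vector space of characteristic 2 has a unique multilinear expansion

$$f(z)=\sum_{I\subseteq\{1,\dots,m\}}\Big(\sum_{J\subseteq I}f(\mathbf 1_J)\Big)\prod_{v\in I}z_v, \tag{2}$$

where $\mathbf 1_J$ is the characteristic vector of $J$. If $f$ is given by a polynomial of degree at most $\Delta$, only sets with $|I|\le\Delta$ contribute.

Second, let $K$ be a finite field of characteristic 2, and let $f$ be a polynomial on $K^b$ of total degree less than $|K|-1$. Then

$$\sum_{\omega\in K^*}f(\omega\tau+y)=f(y)\qquad\text{for all }\tau,y\in K^b. \tag{3}$$

To see this, expand in powers of $\omega$. The sum $\sum_{\omega\in K^*}\omega^k$ equals $1$ for $k=0$ and vanishes for $0<k<|K|-1$. This is the identity underlying [CM24].

## 3. The graph of an input and the subroutine Edge

Fix an $n$-state 2OAFA $\mathcal A$. Following [GGP11], we describe its behavior on $w$ by a graph $G(w)$. The vertex set $V$ consists of the $2n$ configurations with the head on an endmarker and two sinks, $\mathsf{acc}$ and $\mathsf{rej}$. Put $N=|V|=2n+2$. A configuration has the type of its state, and the two sinks have no type.

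For each transition from an endmarker configuration $p$, perform that transition. Then continue deterministically until the current configuration is accepting or has the head on an endmarker.

- If this configuration is accepting, add the edge $(p,\mathsf{acc})$.
- If it is a nonaccepting configuration $q$, add the edge $(p,q)$.
- If no such configuration is ever reached, add the edge $(p,\mathsf{rej})$.

An endmarker configuration without transitions gets a single edge, to $\mathsf{acc}$ if it is accepting and to $\mathsf{rej}$ otherwise.

Let $\mathrm{Win}$ be the least set containing $\mathsf{acc}$, every existential vertex with a successor in $\mathrm{Win}$, and every universal vertex with all its successors in $\mathrm{Win}$. By contracting or expanding the deterministic parts of computation trees, we see that $w$ is accepted exactly when the initial configuration $p_{\rm I}$ belongs to $\mathrm{Win}$.

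Whether a given transition from $p$ produces an edge to a given $q\ne\mathsf{rej}$ can be recognized by a 2DFA with $n+O(1)$ states. By Lemma 2.1, it can be decided by a halting one with $O(n)$ states. The transition produces an edge to $\mathsf{rej}$ exactly when all these tests fail. Trying all transitions gives a halting subroutine $\mathrm{Edge}(p,q)$, with $n^{O(1)}$ states, which tests for an edge and returns the head to the left endmarker.

We describe our simulations as deterministic *programs* that access the input only through Edge. A program may apply any fixed function to its memory, since that function can be built into a transition table. In particular, tables depending only on $\mathcal A$ occupy no memory. Taking as states the memory contents together with the states of Edge, we obtain the following.

**Lemma 3.1.** *If a program using $s$ bits of memory halts on all inputs and decides whether $p_{\rm I}\in\mathrm{Win}$, then $\mathcal A$ has an equivalent halting 2DFA with $2^s n^{O(1)}$ states.*

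## 4. The nondeterministic case

In this section we construct a reachability test, which will also be used for alternating machines. Let $L=\lceil\log N\rceil$. We may assume $L\ge4$. Define

$$\ell_0=1,\qquad \ell_{j+1}=2\ell_j-\lfloor \ell_j/L\rfloor .$$

For $j\le L+2$, Bernoulli's inequality gives

$$\ell_j\ge2^j\Big(1-\frac1{2L}\Big)^j\ge 2^{j-2}.$$

In particular, $\ell_{L+2}\ge N$.

A *sample* consists of lists $W_0,\dots,W_{L+1}$ of vertices, where $W_j$ has length $L^2\,2^{L-j+3}$. Repetitions are allowed. The sample is *good* for a graph on $V$ if, whenever $\ell_j<\operatorname{dist}(p,q)\le\ell_{j+1}$, some $c\in W_j$ satisfies

$$\operatorname{dist}(p,c)\le\ell_j\quad\text{and}\quad\operatorname{dist}(c,q)\le\ell_j .$$

Fix a graph, and choose all entries of the lists independently and uniformly. For $p,q,j$ as above, the number of suitable vertices $c$ on a shortest path is

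$$2\ell_j-\operatorname{dist}(p,q)+1>\ell_j/L\ge2^{j-2}/L.$$

Hence $W_j$ misses all of them with probability at most $e^{-2L}$. Each pair $(p,q)$ is relevant to at most one $j$, so the sample fails to be good with probability at most $N^2e^{-2L}<1/2$.

There are $2^{N^2}$ graphs on $V$. By the union bound, we can therefore fix $N^2+1$ samples such that every graph has a good one among them. For a given sample, consider the following procedure.

```
Path(j, p, q)
  if j = 0 then return (p = q or (p,q) is an edge)
  if Path(j−1, p, q) then return true
  for each c in W_{j−1} do
      if Path(j−1, p, c) and Path(j−1, c, q) then return true
  return false
```

A positive answer always implies that a path exists. For a good sample, induction on $j$ shows that the answer is positive whenever $\operatorname{dist}(p,q)\le\ell_j$. Thus reachability is decided by trying $\mathrm{Path}(L+2,p,q)$ with each fixed sample.

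We store the sample number and the two original vertices once. At each recursion level we store only an index into the relevant list and which of the three calls is pending. The arguments of all calls are fixed functions of these data. The total memory is

$$O(L)+\sum_{j=0}^{L+1}\big(L-j+2\log L+O(1)\big)=\tfrac12L^2+2L\log L+O(L).$$

Since $L=\log n+O(1)$, we have proved:

**Lemma 4.1.** *Reachability in $G(w)$, or in the graph obtained from it by deleting the edges leaving a fixed set of vertices, can be decided by a halting program using*

$$\tfrac12\log^2n+2\log n\log\log n+O(\log n) \tag{4}$$

*bits.*

For a 2ONFA, $p_{\rm I}\in\mathrm{Win}$ means that $\mathsf{acc}$ is reachable from $p_{\rm I}$. Lemma 3.1 now gives:

**Theorem 4.2.** *Every $n$-state 2ONFA has an equivalent halting 2DFA with $n^{\frac12\log n+2\log\log n+O(1)}$ states.*

## 5. Low-degree recurrences and the subroutines Add and Bit

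We now show how to follow a process that changes an $m$-bit vector, one coordinate at a time, using far fewer than $m$ bits.

Let $e_1,\dots,e_m$ be the unit vectors of $\mathbb F_2^m$, and let $e_0=0$. We say that functions $P_0,\dots,P_m:\mathbb F_2^m\to\mathbb F_2$ *generate* a sequence $x^0,x^1,\dots$ if:

1. $x^0=0$;
2. for each $t$, exactly one index $v$, denoted $v_{t+1}$, satisfies $P_v(x^t)=1$, and $x^{t+1}=x^t+e_{v_{t+1}}$;
3. $x^t=x^m$ for all $t\ge m$.

**Lemma 5.1.** *Let $m\ge2$ and $D\ge1$. Let $P_0,\dots,P_m$ be polynomials over $\mathbb F_2$ of degree at most $D$, possibly depending on the input. Suppose that a halting subroutine, using $\sigma$ additional bits, evaluates any $P_v$ at any point specified by the caller's memory.*

*Then there is a program using*

$$O(m^{2/3}D^{1/3}\log m)+\sigma$$

*bits that always halts and, whenever the polynomials generate a sequence, returns any requested coordinate of $x^m$.*

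*Proof.* If $m\le D$, it suffices to store the vector and perform $m$ steps. So assume $m>D$, and put

$$r=\lceil(m/D)^{1/3}\rceil,\qquad \Delta=rD,\qquad b=r\Delta .$$

Then $rb\ge m$ and $b\le4m^{2/3}D^{1/3}\le4m$. We divide the first $rb$ steps into $r$ *phases*. Each phase consists of $\Delta$ *rounds* of $r$ steps.

Choose a field $K$ of characteristic 2 with $bm+2\le|K|\le2(bm+2)$. Its elements take $O(\log m)$ bits. Identify $H=\{0,\dots,m\}$ with a subset of $K$, with $0$ corresponding to the zero of $K$.

Suppose for now that a sequence is generated. Put $z_i=x^{ib}$ for $0\le i\le r$. For $0\le i<r$ and $0\le j\le\Delta$, put

$$y_{i,j}=(v_{ib+1},\dots,v_{ib+jr},0,\dots,0)\in H^b .$$

Thus $z_i$ is the vector at the beginning of phase $i$, and $y_{i,j}$ lists the changes made in its first $j$ rounds. Writing $\chi(y)=\sum_{k=1}^b e_{y[k]}$, we have

$$x^{ib+jr}=z_i+\chi(y_{i,j}). \tag{5}$$

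*The effect of one round.* For $y\in H^b$ and $a\in H^r$, let $y\langle j,a\rangle\in K^b$ be obtained from $y$ by writing $a$ in positions $(j-1)r+1,\dots,jr$. For $z\in\mathbb F_2^m$ and $1\le j\le\Delta$, define

$$\Gamma_j(y,z)=\sum_{a\in H^r}\ \prod_{k=1}^rP_{a_k}\big(z+\chi(y)+e_{a_1}+\dots+e_{a_{k-1}}\big)\cdot y\langle j,a\rangle .$$

Then

$$\Gamma_j(y_{i,j-1},z_i)=y_{i,j}. \tag{6}$$

Indeed, by (5), the product is $1$ when $a$ lists the actual steps of the round. For any other $a$, the factor at the first incorrect position is $0$.

For fixed $y$, the degree of $\Gamma_j$ in $z$ is at most $rD=\Delta$. By (2),

$$\Gamma_j(y,z)=\sum_{|I|\le\Delta}\Gamma_{j,I}(y)\prod_{v\in I}z_v,\qquad\text{where }\ \Gamma_{j,I}(y)=\sum_{J\subseteq I}\Gamma_j(y,\mathbf 1_J). \tag{7}$$

For $v\in H$, let $\lambda_v$ be the univariate polynomial of degree $m$ that equals $1$ at $v$ and $0$ on $H\setminus\{v\}$. Extend $\Gamma_{j,I}$ to $K^b$ by

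$$\widehat\Gamma_{j,I}(Y)=\sum_{y\in H^b}\Gamma_{j,I}(y)\prod_{k=1}^b\lambda_{y[k]}(Y[k]).$$

This polynomial agrees with $\Gamma_{j,I}$ on $H^b$ and has degree at most $bm<|K|-1$.

Given $j$, $I$, and $Y$, we can evaluate $\widehat\Gamma_{j,I}(Y)$ directly from these formulas, by loops over $y$, $J$, and $a$. Every point at which some $P_v$ is needed is specified by these three lists and a counter. Since $r,\Delta\le b$, the evaluation takes $O(b\log m)+\sigma$ bits. It requires no knowledge of the generated sequence.

*The two subroutines.* We use two global registers $R_0,R_1\in K^b$, initially zero. Whatever their contents at the time of a call, the subroutines will behave as follows.

- $\mathrm{Add}(i,j,c)$ adds $y_{i,j}$ to $R_c$ and leaves $R_{1-c}$ unchanged.
- $\mathrm{Bit}(i,v)$ returns coordinate $v$ of $z_i$ and leaves both registers unchanged.

```
Add(i, j, c)
 1  if j = 0 then return
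 2  for each ω in K* do
 3      R_{1−c} := ω·R_{1−c};  Add(i, j−1, 1−c)
 4      for each I ⊆ {1,…,m} with |I| ≤ Δ do
 5          if Bit(i, v) = 1 for all v in I then
 6              R_c := R_c + Γ̂_{j,I}(R_{1−c})
 7      Add(i, j−1, 1−c);  R_{1−c} := ω⁻¹·R_{1−c}

Bit(i, v)
 8  if i = 0 then return 0
 9  s := Bit(i−1, v)
10  for each ω in K* do
11      R_0 := ω·R_0;  Add(i−1, Δ, 0)
12      s := s + λ_v(R_0[1]) + … + λ_v(R_0[b])
13      Add(i−1, Δ, 0);  R_0 := ω⁻¹·R_0
14  return s
```

*Correctness.* Every recursive call goes to an earlier member of the list

$$\mathrm{Bit}(0,\cdot),\ \mathrm{Add}(0,0,\cdot),\dots,\mathrm{Add}(0,\Delta,\cdot),\ \mathrm{Bit}(1,\cdot),\ \mathrm{Add}(1,0,\cdot),\dots$$

All loops are finite, so the subroutines halt whether or not a sequence is generated. When one is generated, we prove their specifications by induction along this list.

Consider $\mathrm{Add}(i,j,c)$. The case $j=0$ holds since $y_{i,0}=0$. Otherwise, let $\tau$ be the initial content of $R_{1-c}$. After line 3 this register contains $\omega\tau+y_{i,j-1}$. The calls in line 5 preserve both registers, and line 7 restores $\tau$ because the characteristic is 2. The total added to $R_c$ is therefore

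$$\sum_{|I|\le\Delta}\ \prod_{v\in I}(z_i)_v\sum_{\omega\in K^*}\widehat\Gamma_{j,I}(\omega\tau+y_{i,j-1}).$$

By (3), (7), and (6), this equals $y_{i,j}$.

Now consider $\mathrm{Bit}(i,v)$. The case $i=0$ holds since $z_0=0$. Otherwise, each iteration of its loop restores the registers. By (3), the loop adds to $s$ the value

$$\sum_{k=1}^b\lambda_v(y_{i-1,\Delta}[k])=\chi(y_{i-1,\Delta})_v .$$

By (5), the result is $(z_i)_v$. In particular, $\mathrm{Bit}(r,v)$ returns coordinate $v$ of $x^{rb}=x^m$.

*Memory.* The registers take $O(b\log m)$ bits. The recursion stack has $O(r\Delta)=O(b)$ frames. Apart from the set $I$, each frame takes $O(\log m)$ bits.

The essential point is that $I$ is not needed during the calls in lines 3 and 7. A suspended frame holds such a set only when its pending call is the one in line 5. All calls to Add made inside $\mathrm{Bit}(i,\cdot)$ concern phases earlier than $i$. Hence the stack holds at most one set $I$ for each phase. Stored as lists, these sets take $O(r\Delta\log m)=O(b\log m)$ bits altogether.

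Finally, the evaluation in line 6 calls neither Add nor Bit, so only one copy of its workspace is needed. The total is $O(b\log m)+\sigma$, as required. ∎

## 6. The alternating case

We first express acceptance by a system of monotone equations, with variables only for the vertices of one type. We then solve the system by a recurrence of the kind considered in Section 5.

Let $U$ be either the set of all universal vertices or the set of all existential vertices. Let $G'$ be obtained from $G(w)$ by deleting the edges leaving $U$. The sinks of $G'$ are exactly the members of $U\cup\{\mathsf{acc},\mathsf{rej}\}$.

For a vertex $p$, let $T(p)$ consist of the sinks reachable from $p$ in $G'$, together with $\mathsf{rej}$ if a cycle of $G'$ is reachable from $p$. Membership in $T(p)$ can be tested within the memory bound (4). For the cycle test, we search for an edge $(q,q')$ of $G'$ such that $q$ is reachable from both $p$ and $q'$.

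Give each $v\in U$ a Boolean variable $x_v$, and put $x_{\mathsf{acc}}=1$ and $x_{\mathsf{rej}}=0$. If $U$ consists of the universal vertices, define

$$g_p(x)=\bigvee_{q\in T(p)}x_q\quad(p\in V),\qquad\quad F_v(x)=\bigwedge_{(v,p)\text{ edge of }G(w)}g_p(x)\quad(v\in U).$$

If $U$ consists of the existential vertices, interchange $\bigvee$ and $\bigwedge$. In both cases $F$ is monotone.

**Lemma 6.1.** *If $x^*$ is the least fixed point of $F$, then $\mathrm{Win}=\{p:g_p(x^*)=1\}$.*

*Proof.* Denote the right-hand side by $S$. It contains $\mathsf{acc}$. If $p$ is not a sink of $G'$, then $T(p)$ is the union of the sets $T(q)$ over its successors $q$. Hence $S$ is closed under the rule defining $\mathrm{Win}$ at $p$. For $v\in U$, the premise of the rule says that $F_v(x^*)=1$, which gives $g_v(x^*)=x^*_v=1$. Thus $\mathrm{Win}\subseteq S$.

Conversely, let $x'$ be the characteristic vector of $\mathrm{Win}\cap U$. We claim that $g_p(x')=1$ implies $p\in\mathrm{Win}$.

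- If $U$ is universal, a path leads from $p$ through existential vertices to a sink in $\mathrm{Win}$, so $p\in\mathrm{Win}$.
- If $U$ is existential, the part of $G'$ reachable from $p$ is acyclic and all its sinks are in $\mathrm{Win}$. The claim follows by induction on the length of a longest path from $p$.

It follows that $F(x')\le x'$, and so $x^*\le x'$. Monotonicity and the claim now give $S\subseteq\mathrm{Win}$. ∎

We are ready to prove the main result.

**Theorem 6.2.** *Every $n$-state 2OAFA with at most $u$ universal states, or with at most $u$ existential states, has an equivalent halting 2DFA with*

$$n^{\frac12\log n+2\log\log n+O(1)}\cdot 2^{O\left(u^{2/3}\log^{5/3}(u+1)\log^{1/3}n\right)}$$

*states.*

*Proof.* Choose $U$ with $|U|\le2u$. If $U$ is empty, $g_{p_{\rm I}}$ is a constant computable within the bound (4), and Lemma 3.1 applies.

Otherwise, number the members of $U$ by $1,\dots,m-1$, so that $2\le m\le2u+1$. Add a variable $x_m$ with $F_m=g_{p_{\rm I}}$. By Lemma 6.1, the input is accepted exactly when coordinate $m$ of the least fixed point is $1$.

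*A sequential evaluation.* Call $v$ *ready* at $x$ if $F_v(x)=1$ and $x_v=0$. Start with $x^0=0$. Obtain $x^{t+1}$ from $x^t$ by setting the least ready coordinate to $1$, or by doing nothing if no coordinate is ready.

By monotonicity, these vectors never exceed the least fixed point. After at most $m$ steps nothing is ready, so $F(x^m)\le x^m$. Hence $x^m$ is the least fixed point.

With arithmetic in $\mathbb F_2$, put

$$A_v=F_v\cdot(1+x_v)\quad(1\le v\le m),\qquad B_v=\bigvee_{v'<v}A_{v'}\quad(1\le v\le m+1).$$

Our sequence is generated, in the sense of Section 5, by the functions

$$1+B_{m+1}\quad(\text{for index }0),\qquad A_v\,(1+B_v)\quad(\text{for index }v\ge1). \tag{8}$$

*Reducing the degree.* Following [Raz87], replace a disjunction of values $\xi_k$ by

$$1+\prod_{h=1}^d\Big(1+\sum_k\rho_{h,k}\,\xi_k\Big),$$

where the $\rho_{h,k}$ are independent random bits. This expression is correct if all $\xi_k$ are zero. On any other fixed input, it is wrong with probability $2^{-d}$. Conjunctions are treated by De Morgan's law. We provide random bits for every potential input of every gate, so that their indexing does not depend on $w$.

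For the $N$ gates $g_p$, use $d_1=\lceil\log(8(m+1)N)\rceil$. For the $2m+1$ gates $F_v$ and $B_v$, use $d_2=\lceil\log(8(m+1)(2m+1))\rceil$. The functions (8) then become polynomials $P_0,\dots,P_m$ of degree at most

$$D=(d_2+1)(d_1d_2+1)=O(\log n\,\log^2m).$$

Fix $G(w)$. The probability that some replacement errs on the true inputs of its gate, at one of the points $x^0,\dots,x^m$, is at most

$$(m+1)\big(N2^{-d_1}+(2m+1)2^{-d_2}\big)\le\tfrac14 .$$

If no replacement errs, the polynomials generate the required sequence. In that case we call the choice of random bits *good* for $G(w)$.

*Removing the randomness.* Take $M=8N^2+1$ independent choices. By Hoeffding's inequality, the probability that at least half of them are not good for a fixed graph is at most $e^{-M/8}<2^{-N^2}$. Hence we can fix $M$ choices such that, for every possible graph $G(w)$, a majority are good. They form a table depending only on $\mathcal A$.

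*The simulation.* Given the number of a choice, each $P_v$ can be evaluated by a constant number of nested loops, with counters of $O(\log n)$ bits. The inputs of a gate are identified by calls to Edge and by tests of membership in the sets $T(p)$. Only one such test is active at a time. So Lemma 5.1 applies, with $\sigma$ bounded by (4).

We run its program once for each fixed choice, resetting its memory between runs, and ask for coordinate $m$. Every run halts, and every good choice gives the correct answer. We accept if a majority of the runs return $1$.

The two counters needed for this take $O(\log n)$ bits. The total memory is thus bounded by (4) plus

$$O(m^{2/3}D^{1/3}\log m)=O\big(u^{2/3}\log^{5/3}(u+1)\log^{1/3}n\big).$$

Lemma 3.1 completes the proof. ∎

Taking $u=n$, we obtain:

**Corollary 6.3.** *Every $n$-state 2OAFA has an equivalent halting 2DFA with $2^{O(n^{2/3}\log^2n)}$ states.*

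If $u\le(\log n)^{5/2-\varepsilon}$, the second factor in Theorem 6.2 is $2^{o(\log^2n)}$. This gives:

**Corollary 6.4.** *Fix $\varepsilon>0$. Every $n$-state 2OAFA with at most $(\log n)^{5/2-\varepsilon}$ universal states has an equivalent halting 2DFA with $n^{(1/2+o(1))\log n}$ states.*

## 7. Concluding remarks

We have shown that alternation confined to the endmarkers can always be removed at a subexponential cost. We have not proved that our bounds are optimal. Sufficiently large improvements at either end would have consequences outside automata theory.

Both observations below use the same translation. An $S$-state 2DFA, restricted to words of length $k$ with one input bit per position, gives a branching program of size $(kS)^{O(1)}$. Its nodes record the state, the head position, and the time.

- A 2ONFA with $O(h^2)$ states decides reachability in an $h$-vertex graph, given as a list of labeled adjacency bits. It guesses each edge at the left endmarker and then looks for it on the tape. A conversion with $n^{o(\log n)}$ states would therefore improve Savitch's bound nonuniformly.
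- A Boolean circuit of size $s$, with negations moved to the inputs, can be evaluated by a 2OAFA with $O(s)$ states. The gates are evaluated at the left endmarker, and each literal is checked by a sweep. A conversion with $2^{O(n^\alpha)}$ states, for some $\alpha<1/2$, would therefore improve the branching programs of size $2^{O(\sqrt{s\log s})}$ in [Sha25].

The natural target for 2OAFAs is thus $2^{n^{1/2+o(1)}}$ states, which we do not reach. Up to logarithmic factors, our construction uses $b$ bits for the registers, $n/r$ bits for the rounds, and $nr/b$ bits for the stored monomials, where $b$ and $r$ are the lengths of a phase and of a round. The product of these three quantities is $n^2$, so no other choice of $b$ and $r$ improves the exponent $2/3$.
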